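\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\Gamma}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Unique $n$-fold products]{Groups from multiplication tables that separate the unique $n$-fold product properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

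\begin{abstract}
A group has unique $n$-fold products if, for any $n$ finite nonempty subsets $A_1,\dots,A_n$, some element can be written in exactly one way as $a_1\cdots a_n$ with $a_k\in A_k$. Bergman asked whether these conditions, for $n\geq 2$, are equivalent. We show that no two of them are. For every $n\geq2$ we give a finitely presented group, with a left-orderable subgroup of index two, that has unique $n$-fold products but does not have unique $(n+1)$-fold products.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $\K$ be a field. A classical argument, going back to Higman \cite{H}, shows that $\K G$ has no zero divisors if the multiplication table of any two finite nonempty subsets of $G$ has an entry that occurs only once. Such a group is said to have the unique product property. Left-orderable groups have this property. Rips and Segev \cite{RS} found the first torsion-free groups that do not, and Promislow \cite{P} found a crystallographic example, in which Gardam \cite{Ga} later disproved the unit conjecture. Recent work on the failure of the property includes \cite{BW,DLNV,D}. This paper concerns tables with more than two factors.

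\begin{definition}\cite[Question 1]{Be}
Let $A_1,\dots,A_n$ be finite nonempty subsets of $G$. A tuple $(a_1,\dots,a_n)\in A_1\times\dots\times A_n$ is \emph{unique} if no other tuple in $A_1\times\dots\times A_n$ has the product $a_1\cdots a_n$. The group $G$ has the \emph{unique $n$-fold product property}, written $\UP_n$, if a unique tuple exists for every choice of $A_1,\dots,A_n$.
\end{definition}

Thus $\UP_2$ is the unique product property, and taking one of the sets to be $\{1\}$ shows that $\UP_{n+1}$ implies $\UP_n$. Bergman introduced these conditions and asked whether they are equivalent. The standard proofs of $\UP_2$ cannot tell them apart. These proofs show that the group is left-orderable, or at least diffuse in the sense of Bowditch \cite{Bo}, and
\[
\text{left-orderable}\ \Longrightarrow\ \text{diffuse}\ \Longrightarrow\ \cdots\ \Longrightarrow\ \UP_4\ \Longrightarrow\ \UP_3\ \Longrightarrow\ \UP_2
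\]
(Corollary \ref{diffuse}). The first implication is reversible for amenable groups \cite{LW}, but not in general, by Dunfield's example in \cite{KR}. To our knowledge no two of the conditions $\UP_n$ have been distinguished before.

We show that every implication $\UP_{n+1}\Rightarrow\UP_n$ is strict. For each $n\geq2$ we define a finitely presented group $\G_n$ (Definition \ref{groups}) that has $\UP_n$ and does not have $\UP_{n+1}$ (Theorem \ref{main}). It is built from a free abelian group of rank $2n$ and $2n$ Klein bottle groups, and it has a left-orderable subgroup of index two (Proposition \ref{index two}).

The construction resembles one that Goetz, Kirkman, Moore and Vashaw \cite{GKMV} used to produce Artin-Schelter regular algebras. They grade a set of generators by a finite group, write out the multiplication table, and impose binomial relations that pair off the entries of each nontrivial grade. In their algebras $R$ and $S$ the unpaired entries, all of trivial grade, commute with one another. Our tables lie inside groups. In each of our tables every entry is repeated except for at most two, and these lie in a fixed abelian subgroup (Lemma \ref{table lemma}). Since the surviving entries commute, tables can be placed one after another and compared. We arrange $n$ tables whose surviving entries are incompatible. One table fits at each place where two consecutive factors meet, so $n+1$ factors have no unique tuple (Theorem \ref{failure}).

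To prove $\UP_n$ we must show that no choice of $n$ factors can do the same. The group $\G_n$ acts on a tree whose edges have $n$ colors. As in \cite{Bo}, we look for a unique tuple among the products that move a base vertex as far as possible. This can fail, but each of the $n-1$ places where two factors meet obstructs only one color. We vary the lengths assigned to the colors and use the Knaster-Kuratowski-Mazurkiewicz lemma to find lengths at which there is no obstruction (Lemma \ref{balance}). The resulting criterion (Theorem \ref{criterion}) applies to groups that are not diffuse. The orders needed at the vertices come from a theorem of Antol\'{\i}n, Dicks and \v{S}uni\'c \cite{ADS}.

Section \ref{prelim} contains the basic facts on unique tuples, the definition of $\G_n$, and the results that we quote. Section \ref{fail} shows that $\G_n$ does not have $\UP_{n+1}$. Section \ref{geometry} studies the tree of $\G_n$ and proves $\UP_n$. Section \ref{questions} gives an interpretation in terms of graded algebras and lists two questions.

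\section{Preliminaries}\label{prelim}

\subsection{Unique tuples and diffuse groups}

A group $G$ is \emph{diffuse} if every finite nonempty $X\subseteq G$ contains an element $x$ such that, for each $\delta\neq1$, one of $\delta x$ and $\delta^{-1}x$ lies outside $X$ (see \cite{Bo,LW}). Left-orderable groups are diffuse. The next observation is due to Bowditch when $n=2$.

\begin{lemma}\label{junction}
Let $X=A_1\cdots A_n$, and suppose that $x\in X$ is the product of two different tuples. Then for some $1\leq k\leq n-1$ there are $a\neq a'$ in $A_1\cdots A_k$ and $b,b'$ in $A_{k+1}\cdots A_n$ with $x=ab=a'b'$. For $\delta=a'a^{-1}$, both $\delta x$ and $\delta^{-1}x$ lie in $X$.
\end{lemma}

\begin{proof}
Let $k$ be the first position at which the tuples differ. Their products are equal, so $k<n$. Split both tuples after position $k$. Then $\delta x=a'b$ and $\delta^{-1}x=ab'$.
\end{proof}

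\begin{corollary}\label{diffuse}
A diffuse group has $\UP_n$ for all $n$.
\end{corollary}

\subsection{Multiplication tables and the groups \texorpdfstring{$\G_n$}{Gamma n}}

We start with the smallest table of the kind we need. Its relation $u^2=v^2$ defines the algebra of dimension two studied by Crawford \cite{C}, and occurs twice among the relations of the algebra $R$ of \cite{GKMV}.

\begin{example}\label{klein}
Let $K=\la u,v\mid u^2=v^2\ra$ be the Klein bottle group, graded by $\Z/2$ with $u$ and $v$ odd. The element $x=u^2$ is central, and the even subgroup is free abelian of rank two. The table of $\{1,u\}\{1,v\}$ by $\{1,v\}\{1,u\}$ is:
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $1$ & $u$ & $v$ & $vu$\\
\hline\hline
$1$ & $1$ & $u$ & $v$ & $vu$\\ \hline
$u$ & $u$ & $x$ & $uv$ & $uvu$\\ \hline
$v$ & $v$ & $vu$ & $x$ & $xu$\\ \hline
$uv$ & $uv$ & $uvu$ & $xu$ & $x^2$\\ \hline
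\end{tabular}
\end{center}
Every entry other than $1$ and $x^2$ appears twice. The unique pairs are $(1,1)$ and $(uv,vu)$, and their members are even. So a unique pair contains either both of $uv$ and $vu$ or neither of them.
\end{example}

With $c=v$ and $y=uv^{-1}$ we have $K=\la c,y\mid cyc^{-1}=y^{-1}\ra$. The even subgroup is $\la c^2,y\ra$, and $(y^rc)^2=c^2$ for all $r\in\Z$. We attach copies of $K$ to a common abelian group along their even subgroups.

\begin{definition}\label{groups}
Fix $n\geq2$. Let $V$ be the free abelian group with basis $y_{i,l}$, where $1\leq i\leq n$ and $l\in\{1,2\}$. Put
\[
z_i=y_{i,1}y_{i,2},\qquad x_i=\prod_{j\neq i}z_j,\qquad C_{i,l}=\la x_i,y_{i,l}\ra .
\]
Define
\[
\G_n=\big\la\, V,\ c_{i,l}\ \big|\ c_{i,l}^2=x_i,\quad c_{i,l}\,y_{i,l}\,c_{i,l}^{-1}=y_{i,l}^{-1}\quad(1\leq i\leq n,\ l=1,2)\,\big\ra .
\]
\end{definition}

The element $x_i$ does not involve $y_{i,1}$ or $y_{i,2}$, so $C_{i,l}$ is a direct summand of $V$ of rank two. The group $\G_n$ is obtained by amalgamating $V$ with the Klein bottle groups $K_{i,l}=\la c_{i,l},y_{i,l}\ra$ along the subgroups $C_{i,l}$. In particular $V$ and the $K_{i,l}$ embed in $\G_n$ \cite{S}. We grade $\G_n$ by the homomorphism $\G_n\to(\Z/2)^{2n}$ that kills $V$ and sends the $c_{i,l}$ to a basis.

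\subsection{Orders, trees and simplices}

A subgroup $H$ of $G$ is \emph{left relatively convex} if the $G$-set $G/H$ has a $G$-invariant total order. Thus $G$ is left-orderable exactly when the trivial subgroup is left relatively convex. A normal subgroup with torsion-free abelian quotient is left relatively convex. The relation is transitive, as one sees by ordering cosets lexicographically.

\begin{theorem}\cite{ADS}\label{ads}
Suppose that $G$ acts on a tree without inversions, and that the stabilizer of each edge is left relatively convex in the stabilizer of each of its endpoints. Then every vertex stabilizer is left relatively convex in $G$.
\end{theorem}

By a \emph{metric tree} we mean a simplicial tree whose edges have been given positive lengths. The following lemma is standard.

\begin{lemma}\label{center}
Let $S$ be a finite nonempty subset of a metric tree. Let $2\rho$ be its diameter, and let $o$ be the midpoint of a pair of points of $S$ at distance $2\rho$. Then for every point $z$,
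\[
\max_{s\in S}d(z,s)=d(z,o)+\rho .
\]
If $s\in S$ attains the maximum, then $o\in[z,s]$ and $d(o,s)=\rho$.
\end{lemma}

\begin{proof}
Let $s_+,s_-$ be the given pair. For every $z$, the point $o$ lies on $[z,s_+]$ or on $[z,s_-]$, so the maximum is at least $d(z,o)+\rho$. Taking $z=s\in S$ gives $d(s,o)\leq\rho$. Hence $d(z,s)\leq d(z,o)+d(o,s)\leq d(z,o)+\rho$, and both inequalities are equalities when $s$ attains the maximum.
\end{proof}

The formula shows that $o$ depends only on $S$. We call $o$ the \emph{center} and $\rho$ the \emph{radius} of $S$. Finally, let
\[
\Delta=\{\lambda\in\R^n:\lambda_i\geq0,\ \lambda_1+\dots+\lambda_n=1\}.
\]

\begin{theorem}\cite{KKM}\label{kkm}
Let $Z_1,\dots,Z_n$ be closed subsets of $\Delta$. Suppose that every $\lambda\in\Delta$ lies in some $Z_i$ with $\lambda_i>0$. Then $Z_1\cap\dots\cap Z_n\neq\emptyset$.
\end{theorem}

\section{The Group \texorpdfstring{$\G_n$}{Gamma n} Does Not Have Unique \texorpdfstring{$(n+1)$}{(n+1)}-Fold Products}\label{fail}

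\subsection{Tables with two surviving entries}

Example \ref{klein} extends to any number of square roots of one element.

\begin{lemma}\label{table lemma}
Let $s_1,\dots,s_m$ be nontrivial elements of a group, all with the same square $x$, such that $s_k\neq s_{k+1}$ for $1\leq k<m$. Let
\[
A=\{1,s_1\}\cdots\{1,s_m\},\qquad B=\{1,s_m\}\cdots\{1,s_1\}.
\]
Then every unique pair in $A\times B$ is $(1,1)$ or $(s_1\cdots s_m,\ s_m\cdots s_1)$.
\end{lemma}

\begin{proof}
The element $x$ commutes with every $s_k$. Let $(a,b)$ be a unique pair, and write $a=s_1^{\alpha_1}\cdots s_m^{\alpha_m}$ and $b=s_m^{\beta_m}\cdots s_1^{\beta_1}$ with exponents in $\{0,1\}$.

Suppose that $\alpha\neq\beta$, and let $k$ be the largest index with $\alpha_k\neq\beta_k$. In the product $ab$, the factors between $s_k^{\alpha_k}$ and $s_k^{\beta_k}$ multiply to a power of $x$. Exchanging $\alpha_k$ with $\beta_k$ therefore preserves $ab$. It changes $a$, since $s_k\neq1$, and this contradicts uniqueness. Hence $\alpha=\beta$ and $ab=x^{\alpha_1+\dots+\alpha_m}$.

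Now suppose that $\alpha_k\neq\alpha_{k+1}$ for some $k$. Exchanging positions $k$ and $k+1$ in both $\alpha$ and $\beta$ preserves $ab$. It changes $a$, since $s_k\neq s_{k+1}$. So $\alpha$ is constant.
\end{proof}

\begin{notation}\label{tables}
Let $r=2(n-1)$. For $1\leq i\leq n$, let $A_i$ and $B_i$ be the sets of Lemma \ref{table lemma} for the four elements
\[
s_1=y_{i,1}^{\,r}c_{i,1},\qquad s_2=c_{i,1},\qquad s_3=y_{i,2}^{\,r}c_{i,2},\qquad s_4=c_{i,2}
\]
of $\G_n$. Each has square $x_i$. The grading shows that they are nontrivial and that $s_2\neq s_3$. The $y_{i,l}$ have infinite order, so $s_1\neq s_2$ and $s_3\neq s_4$. Put
\[
w_i=s_1s_2s_3s_4=x_i^2z_i^{\,r},\qquad w_i'=s_4s_3s_2s_1=x_i^2z_i^{-r}.
\]
These are nontrivial elements of $V$, and every unique pair in $A_i\times B_i$ is $(1,1)$ or $(w_i,w_i')$.
\end{notation}

The next lemma is the incompatibility of the $n$ tables.

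\begin{lemma}\label{relation}
For all signs $\sigma_1,\dots,\sigma_n\in\{1,-1\}$ there are integers $m_i,m_i'\geq0$ with $m_i+m_i'=r$ such that
\[
\prod_{i=1}^n\big(w_i^{m_i}\,(w_i')^{m_i'}\big)^{\sigma_i}=1 .
\]
\end{lemma}

\begin{proof}
Let $\tau_i=\sigma_i\sum_{j\neq i}\sigma_j$, so that $|\tau_i|\leq n-1$. Put $m_i=n-1-\tau_i$ and $m_i'=n-1+\tau_i$. Then $w_i^{m_i}(w_i')^{m_i'}=x_i^{2r}z_i^{-2r\tau_i}$. Since $x_j=\prod_{i\neq j}z_i$, the exponent of $z_i$ in the displayed product is $2r\sum_{j\neq i}\sigma_j-2r\sigma_i\tau_i=0$.
\end{proof}

\subsection{A product of \texorpdfstring{$n+1$}{n+1} sets with no unique tuple}

\begin{theorem}\label{failure}
The group $\G_n$ does not have $\UP_{n+1}$.
\end{theorem}

\begin{proof}
Let $P\subseteq V$ be the set of all elements
\begin{equation}\label{P}
\prod_{i=1}^n w_i^{k_i}(w_i')^{k_i'},\qquad 0\leq k_i,k_i'\leq r .
\end{equation}
Put $B_0=A_{n+1}=\{1\}$, and define
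\[
F_i=B_i\,P\,A_{i+1},\qquad 0\leq i\leq n .
\]
Suppose that $(f_0,\dots,f_n)\in F_0\times\dots\times F_n$ is unique. By a \emph{factorization} we mean a choice of $b_i\in B_i$, $p_i\in P$ and $a_{i+1}\in A_{i+1}$ with $f_i=b_ip_ia_{i+1}$ for $0\leq i\leq n$.

First, in every factorization and for each $1\leq i\leq n$, the pair $(a_i,b_i)$ is unique in $A_i\times B_i$. Otherwise we could replace it by another pair with the same product, which would change $f_{i-1}$ and preserve $f_0\cdots f_n$. Therefore
\begin{equation}\label{two pairs}
(a_i,b_i)\in\{(1,1),\,(w_i,w_i')\}\quad\text{in every factorization.}
\end{equation}
Fix a factorization. Put $\epsilon_i=0$ if $(a_i,b_i)=(1,1)$, and $\epsilon_i=1$ otherwise.

Second, all the factors lie in the abelian group $V$, so exchanging $p_i$ with $p_j$ preserves $f_0\cdots f_n$. By uniqueness $p_0=\dots=p_n$. Call this element $p$.

Third, we claim that every expression for $p$ in the form \eqref{P} has $k_i=k_i'=r\epsilon_i$ for all $i$. If $\epsilon_i=0$ and $k_i>0$, then $pw_i^{-1}\in P$ and $f_{i-1}=b_{i-1}(pw_i^{-1})w_i$. This gives a factorization whose $i$th pair is $(w_i,1)$. If $\epsilon_i=1$ and $k_i<r$, then $pw_i\in P$ and $f_{i-1}=b_{i-1}(pw_i)\cdot 1$. This gives a factorization whose $i$th pair is $(1,w_i')$. Both contradict \eqref{two pairs}, so $k_i=r\epsilon_i$. Moving $w_i'$ between $b_i$ and $p$ in the factorization of $f_i$ shows in the same way that $k_i'=r\epsilon_i$.

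Finally, apply Lemma \ref{relation} with $\sigma_i=2\epsilon_i-1$. The exponents
\[
k_i=r\epsilon_i-\sigma_im_i,\qquad k_i'=r\epsilon_i-\sigma_im_i'
\]
lie between $0$ and $r$ and give an expression for $p$ in the form \eqref{P}. Since $m_i+m_i'=r>0$, this contradicts the claim.
\end{proof}

\section{The Tree of \texorpdfstring{$\G_n$}{Gamma n} and Unique \texorpdfstring{$n$}{n}-Fold Products}\label{geometry}

An \emph{$n$-colored $G$-tree} is a tree $T$ on which $G$ acts, possibly with inversions, together with a $G$-invariant assignment of a color in $\{1,\dots,n\}$ to each edge. For $I\subseteq\{1,\dots,n\}$, let $T_I$ be the $G$-tree obtained by contracting all edges whose color is in $I$. We call $T$ \emph{orderly} if the following holds for every proper subset $I$ of $\{1,\dots,n\}$: the stabilizer of each vertex of $T_I$ is left-orderable, and preserves a total order on the set of edges at that vertex.

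We show that $\G_n$ acts on an orderly $n$-colored tree, and then that every group with such an action has $\UP_n$.

\subsection{The tree of \texorpdfstring{$\G_n$}{Gamma n}}

In the Bass-Serre tree of the amalgam defining $\G_n$ \cite{S}, the vertices $gK_{i,l}$ have valence two. We erase them, merging the two edges at each, and call the result $T$. The vertex set of $T$ is $\G_n/V$. Its edges are the cosets $gK_{i,l}$, and $gK_{i,l}$ joins $gV$ to $gc_{i,l}V$. We give this edge the color $i$. Let $q$ be the vertex $V$. As a $V$-set, the set of edges at $q$ is the disjoint union of the sets $V/C_{i,l}$.

For $I\subseteq\{1,\dots,n\}$, let $N_I$ be the subgroup generated by $V$ and the $c_{i,l}$ with $i\in I$. It is the amalgam of $V$ with the corresponding groups $K_{i,l}$. Let $T(I)$ be the largest subtree of $T$ that contains $q$ and has all its edge colors in $I$. Then $N_I$ is the stabilizer of $T(I)$, and it is transitive on the vertices of $T(I)$. Hence $N_I$ is the stabilizer of the image of $q$ in $T_I$. As an $N_I$-set, the set of edges of $T_I$ at this vertex is the disjoint union of the sets $N_I/C_{j,l}$ with $j\notin I$ and $l\in\{1,2\}$.

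\begin{lemma}\label{convex}
If $j\notin I$ and $l\in\{1,2\}$, then $C_{j,l}$ and the trivial subgroup are left relatively convex in $N_I$.
\end{lemma}

\begin{proof}
Let $l'=3-l$. Define $\phi:V\to\Z$ by sending $y_{j,l'}$ to $1$ and the other basis elements to $0$. Then $\phi(C_{j,l})=0$. For $i\in I$ and $m\in\{1,2\}$ we have $\phi(x_i)=1$ and $\phi(y_{i,m})=0$. So $\phi$ extends to a homomorphism $N_I\to\frac12\Z$ with $\phi(c_{i,m})=\frac12$. Let $M$ be its kernel, and let $V_0=M\cap V$.

Consider the action of $M$ on $T(I)$. The stabilizer of $q$ is $V_0$. Every element of $K_{i,m}$ has the form $y_{i,m}^{\,a}c_{i,m}^{\,b}$, so $M\cap K_{i,m}=\la y_{i,m}\ra$. Since $M$ is normal and $V$ is abelian, the stabilizer in $M$ of any edge of $T(I)$ at $q$ is one of the groups $\la y_{i,m}\ra$. This group fixes $q$, so the edge is not inverted. It is also a direct summand of $V_0$. The same statements hold at every vertex, because $N_I$ normalizes $M$ and is transitive on vertices. By Theorem \ref{ads}, $V_0$ is left relatively convex in $M$.

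In the chain
\[
1\leq C_{j,l}\leq V_0\leq M\leq N_I,
\]
each of the other three steps is normal with torsion-free abelian quotient. The lemma follows by transitivity.
\end{proof}

\begin{corollary}\label{orderly}
The $n$-colored $\G_n$-tree $T$ is orderly.
\end{corollary}

\begin{proof}
Let $I$ be a proper subset. By Lemma \ref{convex}, $N_I$ is left-orderable and preserves a total order on each of the finitely many sets $N_I/C_{j,l}$ with $j\notin I$. Placing these sets one after another gives an invariant total order on their union. Since $\G_n$ is transitive on the vertices of $T_I$, this suffices.
\end{proof}

\begin{proposition}\label{index two}
The group $\G_n$ has a left-orderable subgroup of index two.
\end{proposition}

\begin{proof}
Let $H$ be the kernel of the homomorphism $\G_n\to\Z/2$ that kills $V$ and sends every $c_{i,l}$ to the generator. Then $H\cap K_{i,l}=C_{i,l}$, so $H$ acts on $T$ without inversions. Its vertex stabilizers are the conjugates of $V$, and each edge stabilizer is a direct summand of both adjacent vertex stabilizers. By Theorem \ref{ads}, $V$ is left relatively convex in $H$. As $V$ is left-orderable, so is $H$.
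\end{proof}

\subsection{Choosing the edge lengths}

Let $T$ now be any $n$-colored $G$-tree. For $\lambda\in\Delta$, the set $I(\lambda)=\{i:\lambda_i=0\}$ is a proper subset of $\{1,\dots,n\}$. Let $T_\lambda$ be the tree $T_{I(\lambda)}$, in which each remaining edge of color $i$ is given the length $\lambda_i$. The group $G$ acts on $T_\lambda$ by isometries. For vertices $u,v$ of $T$, the distance $d_\lambda(u,v)$ between their images in $T_\lambda$ is a linear function of $\lambda$.

\begin{lemma}\label{balance}
Let $S_1,\dots,S_{n-1}$ be finite nonempty sets of vertices of $T$. There is $\lambda\in\Delta$ such that, for every $k$, the center of the image of $S_k$ in $T_\lambda$ is a vertex.
\end{lemma}

\begin{proof}
Let $H_k$ be the finite subtree of $T$ spanned by $S_k$, and let $o_k(\lambda)$ be the center of the image of $S_k$ in $T_\lambda$. It lies in the image of $H_k$.

Let $e$ be an edge of $H_k$, with color $i$ and endpoints $u,v$. Both sides of $e$ contain points of $S_k$. Let $h_u(\lambda)$ be the largest value of $d_\lambda(u,s)$ for $s\in S_k$ on the side of $u$, and define $h_v(\lambda)$ likewise. Put
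\[
\theta_{k,e}(\lambda)=\max\big\{0,\ \lambda_i-|h_u(\lambda)-h_v(\lambda)|\big\}.
\]
This is a continuous function on $\Delta$, and it vanishes when $\lambda_i=0$.

Suppose that $\lambda_i>0$. At the point of $e$ at distance $t$ from $u$, the largest distance to the image of $S_k$ is $\max\{h_u+t,\ h_v+\lambda_i-t\}$. This function has a local minimum in the interval $0<t<\lambda_i$ exactly when $\theta_{k,e}(\lambda)>0$. By Lemma \ref{center}, the only local minimum of the largest distance is at $o_k(\lambda)$. Hence $\theta_{k,e}(\lambda)>0$ if and only if $e$ is not contracted and $o_k(\lambda)$ is an interior point of $e$.

Let $\theta_i$ be the sum of the functions $\theta_{k,e}$ over all $k$ and all edges $e$ of $H_k$ of color $i$. Each of the $n-1$ centers is interior to at most one edge. So at every point of $\Delta$, at least one of $\theta_1,\dots,\theta_n$ vanishes. We need a point at which they all vanish.

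Suppose that there is none, and put
\[
Z_i=\{\lambda\in\Delta:\theta_i(\lambda)=\max\nolimits_j\theta_j(\lambda)\}.
\]
These sets are closed and cover $\Delta$. If $\lambda\in Z_i$, then $\theta_i(\lambda)>0$, and so $\lambda_i>0$. By Theorem \ref{kkm} the sets $Z_i$ have a common point. All $n$ functions $\theta_i$ are positive there, which is a contradiction.
\end{proof}

\subsection{Finding a unique tuple}

\begin{theorem}\label{criterion}
A group that acts on an orderly $n$-colored tree has $\UP_n$.
\end{theorem}

\begin{proof}
Let $G$ be the group, let $T$ be the tree, and fix a vertex $q$ of $T$. Let $A_1,\dots,A_n$ be finite nonempty subsets of $G$. Put $X=A_1\cdots A_n$, and put $Q_k=A_{k+1}\cdots A_n$ for $1\leq k\leq n-1$. Apply Lemma \ref{balance} to the sets $Q_kq$. From now on we work in the resulting tree $T_\lambda$, writing $d$ for its metric and $q$ for the image of $q$. Let $o_k$ be the center and $\rho_k$ the radius of $Q_kq$. Each $o_k$ is a vertex. For every vertex $v$, fix a total order on the edges at $v$ that is preserved by the stabilizer $G_v$. Also fix a left-invariant total order on $G_q$.

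We first select an element of $X$. Let
\[
D=\max_{g\in X}d(q,gq),\qquad X_0=\{g\in X:d(q,gq)=D\}.
\]
We construct a path $v_0=q,v_1,\dots,v_m$, each of whose vertices lies on a geodesic $[q,gq]$ with $g\in X_0$. Suppose that $v_t$ has been chosen and that $d(q,v_t)<D$. Let $E_t$ be the finite nonempty set of edges by which those geodesics $[q,gq]$, $g\in X_0$, that pass through $v_t$ leave it. Let $E_t^+$ be $E_t$ together with the edge $[v_{t-1},v_t]$ if $t>0$, and let $E_0^+=E_0$. Since $E_t^+$ has at most one element outside $E_t$, we can choose $e_t\in E_t$ that is the greatest or the least element of $E_t^+$. Let $v_{t+1}$ be the other endpoint of $e_t$.

If $\delta\in G_{v_t}$ moves $e_t$, then one of $\delta e_t$ and $\delta^{-1}e_t$ is greater than $e_t$ and the other is less. Hence
\begin{equation}\label{escape}
\delta\in G_{v_t}\ \text{and}\ \delta e_t\neq e_t\quad\Longrightarrow\quad \delta e_t\notin E_t^+\ \text{ or }\ \delta^{-1}e_t\notin E_t^+ .
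\end{equation}
The construction stops at a vertex $v_m$ with $d(q,v_m)=D$. The elements $g\in X$ with $gq=v_m$ form a finite nonempty subset of a coset $g_0G_q$. Let $x$ be the one for which $g_0^{-1}x$ is greatest in $G_q$.

We claim that $x$ is the product of only one tuple. Suppose not, and take $k,a,a',b,b'$ and $\delta=a'a^{-1}\neq1$ as in Lemma \ref{junction}. Since $aQ_k\subseteq X$ and $ab=x\in X_0$, the point $bq$ is as far from $a^{-1}q$ as any point of $Q_kq$. By Lemma \ref{center}, $o_k$ lies on $[a^{-1}q,bq]$ at distance $\rho_k$ from $bq$. So $ao_k$ is the point of $[q,xq]$ at distance $\rho_k$ from $xq$. The same is true of $a'o_k$, and therefore $\delta$ fixes $ao_k$. Because $o_k$ is a vertex, $\delta$ fixes one of $v_0,\dots,v_m$. Let $t$ be the largest index with $\delta v_t=v_t$.

Suppose that $t=m$. Then $h=x^{-1}\delta x$ is a nontrivial element of $G_q$. The elements $xh=\delta x$ and $xh^{-1}=\delta^{-1}x$ lie in $X$ and send $q$ to $v_m$. One of $g_0^{-1}xh$ and $g_0^{-1}xh^{-1}$ is greater than $g_0^{-1}x$, contrary to the choice of $x$.

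Suppose that $t<m$. Then $\delta$ fixes $v_t$ and moves $v_{t+1}$, so it moves $e_t$. By \eqref{escape} there is $\gamma\in\{\delta,\delta^{-1}\}$ with $\gamma e_t\notin E_t^+$. In particular $\gamma e_t$ does not lead back toward $q$. So $[q,v_t]$ followed by $\gamma[v_t,xq]$ is a geodesic of length $D$ from $q$ to $\gamma xq$. Since $\gamma x\in X$, we get $\gamma x\in X_0$, and so $\gamma e_t\in E_t$. This is a contradiction, and the claim is proved.
\end{proof}

\begin{theorem}\label{main}
For every $n\geq2$, the finitely presented group $\G_n$ has $\UP_n$ and does not have $\UP_{n+1}$. Consequently no two of the conditions $\UP_2,\UP_3,\UP_4,\dots$ are equivalent, even for finitely presented groups with a left-orderable subgroup of index two.
\end{theorem}

\begin{proof}
Combine Corollary \ref{orderly}, Theorem \ref{criterion}, Theorem \ref{failure} and Proposition \ref{index two}.
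\end{proof}

By Corollary \ref{diffuse}, $\G_n$ is not diffuse. So no single condition $\UP_n$ implies diffuseness or left-orderability (compare \cite[Question 1]{KR}).

\begin{remark}
It is important that each color is shared by two Klein bottle groups. If we use only one, so that $z_i$ is a basis element of $V$, then for $n=2$ Definition \ref{groups} becomes
\[
\la c_1,c_2\mid c_1c_2^2c_1^{-1}=c_2^{-2},\ c_2c_1^2c_2^{-1}=c_1^{-2}\ra .
\]
This is Promislow's group, which does not have $\UP_2$ \cite{P}. Writing $z_j=y_{j,1}y_{j,2}$ is what allows the homomorphism $\phi$ of Lemma \ref{convex} to vanish on $C_{j,l}$ without vanishing on the elements $x_i$, $i\neq j$.
\end{remark}

\section{Remarks and Questions}\label{questions}

\subsection{Graded multilinear operations}

Theorem \ref{main} can be restated in terms of zero divisors. Let $\K$ have characteristic zero. A function $\mu:G^n\to\K^\times$ defines a $G$-graded $n$-linear operation on $\K G$ by
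\[
[g_1,\dots,g_n]_\mu=\mu(g_1,\dots,g_n)\,g_1\cdots g_n .
\]

\begin{proposition}
The group $G$ has $\UP_n$ if and only if $[\alpha_1,\dots,\alpha_n]_\mu\neq0$ for every $\mu$ and all nonzero $\alpha_1,\dots,\alpha_n\in\K G$.
\end{proposition}

\begin{proof}
A unique tuple for the supports of the $\alpha_k$ contributes a term that cannot cancel. Conversely, suppose that $A_1\times\dots\times A_n$ has no unique tuple. Each product then comes from $m\geq2$ tuples, on which we give $\mu$ the values $1,\dots,1,1-m$. Put $\mu=1$ elsewhere, and let $\alpha_k$ be the sum of the elements of $A_k$. Then $[\alpha_1,\dots,\alpha_n]_\mu=0$.
\end{proof}

Thus on $\K\G_n$ no such operation with at most $n$ arguments has zero divisors, while some operation with $n+1$ arguments does.

\subsection{Other classes of groups}

Our proofs leave one implication in the chain of the introduction undecided, because each $\G_n$ fails $\UP_m$ for large $m$.

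\begin{question}
Is a group that has $\UP_n$ for every $n$ necessarily diffuse?
\end{question}

The proof of Theorem \ref{failure} compares the tables inside the abelian group $V$, which has rank at least four. A different way of comparing them would be needed in the following cases.

\begin{question}
Can the conditions $\UP_n$ be separated by hyperbolic groups, or by fundamental groups of closed three-manifolds?
\end{question}

\end{document}
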